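\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vect}[2]{\big[{#1};{#2}\big]}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\hat}{\widehat}

\title[Proportionality of bases for all moduli]{Proportionality of canonical bases for all moduli, and the nonuple product in relation to the $A_2$ Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

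\begin{document}

\begin{abstract}
Pascadi linked the septuple product identity to the Rogers--Ramanujan identities by showing that its theta functions are proportional to the canonical basis of a space of quasiperiodic meromorphic functions. He asked for analogues involving the nonuple product and the $A_2$ Rogers--Ramanujan identities, and involving the Andrews--Gordon identities. We show that scalar spaces in one variable cannot give such a proportionality in dimension greater than two. In $k$ variables, we prove one for every modulus and all sixteen types of symmetric theta functions. We also find infinite products whose Fourier coefficients are the Andrews--Gordon sums and the $A_2$ Rogers--Ramanujan sums. As an application, we deduce the $A_2$ identities of Andrews--Schilling--Warnaar and Corteel--Welsh from the nonuple product identity.
\end{abstract}

\maketitle

\section{Introduction}

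Let $0<|q|<1$ and fix a square root $q^{1/2}$. As in \cite{P}, we write $(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix)$, $(x;q):=(x;q)_\infty$ and $\la x;q\ra:=(x;q)(q/x;q)$, and we shorten $\la x;q\ra$ to $\la x\ra$. For $\alpha\neq0$ and $d\ge1$, the holomorphic functions on $\C^\times$ with $F(x)=\alpha x^dF(qx)$ form a space $\mT_\C(\alpha x^d)$ of dimension $d$. A basis is given by the series
\[
\vect{\alpha x^d}{j}:=\sum_{n\in\Z}\alpha^nq^{d\binom n2+jn}x^{dn+j}
\]
with $0\le j<d$. Likewise, $\mT_{\mathbb H^-}(f)$ consists of the solutions of $F(x)=f(x)F(qx)$ that are holomorphic for $|x|>1$. When $f=qx^2-x$, it has a \emph{canonical basis} $\vect f0,\vect f1$, dual to the Fourier coefficients of $x^0$ and $x^1$. The main theorem of Pascadi \cite[Theorem 1.3]{P} is the proportionality
\begin{equation}\label{eq:old}
\frac{\vect{-qx^5}{1}+\vect{-qx^5}{2}}{\vect{qx^2-x}{0}}=\frac{\vect{-qx^5}{0}+\vect{-qx^5}{3}}{\vect{qx^2-x}{1}}=-\frac{\la x^2\ra}{(qx;q)}.
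\end{equation}
It turns the septuple product identity into the Rogers--Ramanujan identities, whose sums are Fourier coefficients of $(q;q)\la x\ra(qx;q)$. There is a companion result of modulus $4$ \cite[Theorem 1.4]{P}.

The same paper proves the \emph{nonuple} product identity \cite[Proposition 1.1]{P},
\begin{equation}\label{eq:nonuple}
\begin{split}
(q;q)\la x\ra\la x^2\ra\la qx^2;q^2\ra={}&-\chi_1\left(\vect{q^2x^7}{1}+\vect{q^2x^7}{2}\right)+\chi_2\left(\vect{q^2x^7}{0}+\vect{q^2x^7}{3}\right)\\
&+q\chi_3\left(\vect{q^2x^7}{-1}+\vect{q^2x^7}{4}\right)-2q\chi_4\vect{q^2x^7}{5}.
\end{split}
\end{equation}
Its coefficients are the four characters of the $\mathrm W_3$ minimal model $M(3,7)_3$:
\begin{align*}
\chi_1&:=\la q^2;q^7\ra^{-2}\la q;q^7\ra^{-1},&\chi_2&:=\la q;q^7\ra^{-2}\la q^3;q^7\ra^{-1},\\
\chi_3&:=\la q^3;q^7\ra^{-2}\la q^2;q^7\ra^{-1},&\chi_4&:=\la q;q^7\ra^{-1}\la q^2;q^7\ra^{-1}\la q^3;q^7\ra^{-1}.
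\end{align*}
In \cite[Question 1]{P}, Pascadi asks for an analogue of \eqref{eq:old} attached to \eqref{eq:nonuple}, for a two-variable form of the $A_2$ Rogers--Ramanujan identities \cite{ASW,CW}, and for a resulting new proof of them. Following a suggestion of Warnaar, he also raises the problem of relating the Andrews--Gordon sums to an infinite product in a suitable space. We address each of these points, beginning with an obstruction.

Choose subsets $A\subset\{1,-1\}$ and $B\subset\{q^{1/2},-q^{1/2}\}$, of sizes $p$ and $s$, and an integer $k\ge1$. Put
\[
c:=2k+4-p-s,\qquad \kappa:=\prod_{a\in A}(-a),\qquad \beta:=q^{k+2-p}\prod_{e\in A\cup B}(-e)^{-1},
\]
and define theta functions of modulus $c$ by
\begin{equation}\label{eq:theta}
\vartheta_j(x):=\vect{\beta x^c}{j}-\kappa\vect{\beta x^c}{p-j},\qquad 1\le j\le k+1,
\end{equation}
where \emph{the second term is omitted if $2j\equiv p\pmod c$}. Up to a power of $x$, these include the theta functions of \eqref{eq:old} and \eqref{eq:nonuple}; see Table \ref{tbl}. In fact, the cases $s\in\{0,2\}$ already span all the spaces of symmetric theta functions in \cite[Proposition 3.10(ii)]{P} that have dimension at least $2$.

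\begin{proposition}[One variable is not enough]\label{prop:nogo}
If $k\ge2$, the span of $\vartheta_1,\dots,\vartheta_{k+1}$ is not of the form $H\cdot\mT_\C(\alpha x^d)$ for any meromorphic function $H$ on $\C^\times$ and any $\alpha,d$.
\end{proposition}

Every space $\mT_{\mathbb H^-}(f)$ that is given a canonical basis in \cite{P} has this form, by the proof of \cite[Proposition 3.12]{P}. So a literal analogue of \eqref{eq:old} fails for the nonuple identity, and for the Andrews--Gordon moduli greater than $5$. The remedy is to use $k$ variables. Let
\begin{equation}\label{eq:psi}
\psi(x):=\prod_{a\in A}\frac1{(a/x;q)}\prod_{b\in B}\frac1{(bx;q)},\qquad\quad
f(x):=qx^2\,\frac{\prod_{a\in A}\big(1-a/(qx)\big)}{\prod_{b\in B}(1-bx)}.
\end{equation}
Let $\mT^k(f)$ be the space of symmetric functions in the span of the products $F_1(x_1)\cdots F_k(x_k)$ with $F_i\in\psi\cdot\mT_\C(qx^2)$. It has dimension $k+1$, and its elements are quasiperiodic with factor $f$ in each variable. For $F\in\mT^k(f)$ and $0\le m\le k$, define
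\[
\hat F(m):=\text{the coefficient of $x_1x_2\cdots x_m$ in }\ (q;q)^{k-1}F(x_1,\dots,x_k)\prod_{i<j}\la x_j/x_i\ra,
\]
expanding where $|a|<|x_i|<|b|^{-1}$ for all $a\in A$ and $b\in B$. The \emph{canonical basis} $\vect f0_k,\dots,\vect fk_k$ is the basis dual to these $k+1$ functionals. For $k=1$ and $B=\varnothing$, this is the canonical basis of $\mT_{\mathbb H^-}(f)$.

\begin{theorem}[Proportionality of bases for all moduli]\label{thm:main}
For every $k\ge1$ and all sixteen choices of $(A,B)$, the canonical basis of $\mT^k(f)$ exists. Let $M_m:=\det(\vartheta_j(x_i))$, with rows $i=1,\dots,k$ and columns $j=k+1,k,\dots,1$, omitting $j=k+1-m$. Then for $0\le m\le k$,
\begin{equation}\label{eq:main}
\frac{M_m}{\vect fm_k}=\nu\,(q;q)^{k-1}\prod_{i=1}^k\frac{P(x_i)}{\psi(x_i)}\prod_{1\le i<j\le k}\frac{\la x_ix_j\ra\la x_i/x_j\ra}{x_i},
\end{equation}
where
\[
P(x):=\frac{-\kappa x^{p-1}\la x^2\ra}{\prod_{e\in A\cup B}\la ex\ra},\qquad\quad \nu:=(-q;q)^{\lfloor p/2\rfloor+\lfloor s/2\rfloor}.
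\]
In particular, the ratio in \eqref{eq:main} does not depend on $m$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c}
$k$&$A$&$B$&$f$&$c$&Related identities\\\hline
$1$&$\{1\}$&$\varnothing$&$qx^2-x$&$5$&Septuple; \cite[Theorem 1.3]{P}\\
$1$&$\{\pm1\}$&$\varnothing$&$qx^2-q^{-1}$&$4$&Octuple; \cite[Theorem 1.4]{P}\\
any&$\{1\}$&$\varnothing$&$qx^2-x$&$2k+3$&Andrews--Gordon\\
any&$\{\pm1\}$&$\varnothing$&$qx^2-q^{-1}$&$2k+2$&Bressoud\\
$3$&$\{1\}$&$\{\pm q^{1/2}\}$&$(qx^2-x)/(1-qx^2)$&$7$&Nonuple
\end{tabular}
\caption{Some cases of Theorem \ref{thm:main}.}\label{tbl}
\end{table}

\begin{remark}
Through the series in \cite[Corollary 3.18]{P}, identity \eqref{eq:old} is equivalent to the bilateral Rogers--Ramanujan identities found earlier by Schlosser \cite[Theorem 2.1]{S}. He derived them, with several relatives, from a ${}_2\psi_2$ transformation of Bailey, and we claim no novelty for $k=1$. Schlosser also evaluated multilateral Andrews--Gordon and Bressoud sums in terms of theta functions of one variable. The canonical bases in $k\ge2$ variables, and their evaluation as minors, appear to be new.
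\end{remark}

The third row of Table \ref{tbl} leads to the product sought in the Andrews--Gordon case. For $1\le i\le k+1$, let
\begin{equation}\label{eq:J}
J_i(t):=\sum_{N_1\ge\dots\ge N_k\ge0}\frac{t^{N_1+\dots+N_k}\,q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}}{(q;q)_{N_1-N_2}\cdots(q;q)_{N_{k-1}-N_k}(q;q)_{N_k}}.
\end{equation}

\begin{proposition}[Product form of the Andrews--Gordon identities]\label{prop:AG}
The function $F:=(q;q)\prod_{i=1}^k\la x_i\ra(qx_i;q)$ lies in $\mT^k(qx^2-x)$. For $0\le m\le k$ and $c=2k+3$, it satisfies
\[
(-1)^m\hat F(m)=J_{m+1}(1)\qquad\text{and}\qquad(-1)^m\hat F(m)=\frac{(q^c;q^c)\la q^{m+1};q^c\ra}{(q;q)}.
\]
\end{proposition}

We prove the two equalities separately, so the Andrews--Gordon identities follow. The case $k=1$ is \cite[Proposition 1.2]{P}.

\begin{remark}
Sums like \eqref{eq:J} occur as constant terms in the work of Cherednik and Feigin \cite{CF}. Nakayama and Okazaki \cite{NO} recently obtained the same products as $k$-fold integrals against a weight of type $C_k$, using a Macdonald identity. Our weight is of type $A_{k-1}$, and our factors $(qx_i;q)$ do not pair up into theta functions.
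\end{remark}

In the last row of Table \ref{tbl}, $x\vartheta_1,\dots,x\vartheta_4$ are exactly the four theta functions in \eqref{eq:nonuple}. The Rogers--Ramanujan functions are residues of the canonical basis in \eqref{eq:old} (see \cite[Example 3.14]{P}), and the characters $\chi_j$ arise in a similar way.

\begin{corollary}[Characters as special values]\label{cor:values}
Let $k=3$ and $f=(qx^2-x)/(1-qx^2)$. At the point $(1,q^{1/2},-q^{1/2})$, the functions $\vect fm_3/\prod_i\psi(x_i)$ with $m=0,1,2,3$ take the values
\[
(q;q)(q;q^2)\cdot\big(2\chi_4,\ \chi_3,\ -q^{-1}\chi_2,\ -q^{-1}\chi_1\big).
\]
\end{corollary}

To reach the sum sides, we deform the nonuple product. Taking $k=3$ in \eqref{eq:J}, define
\[
S_{i,a}(t):=\sum_{n\ge0}\frac{t^nq^{n^2+an}}{(q;q)_n}\,J_i(q^nt).
\]

\begin{theorem}[Nonuple product vs.\ $A_2$ Rogers--Ramanujan]\label{thm:A2}
Let $w\in\C$ and $t=w^2$. The coefficients of $x^1,x^0,x^{-1},x^{-2}$ in
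\begin{equation}\label{eq:Nw}
(q;q)\la x^2\ra\,(wx;q)(qw/x;q)\,(qtx^2;q^2)(qt/x^2;q^2)
\end{equation}
are, respectively,
\[
-w\,S_{3,1}(t),\qquad S_{4,0}(t),\qquad qw^3S_{1,2}(t),\qquad -q(1+t)S_{2,1}(t).
\]
\end{theorem}

At $w=1$, \eqref{eq:Nw} is the nonuple product, and the four sums are the quadruple sums of Feigin, Foda and Welsh \cite[\S2.3]{FFW}. This yields a new proof of \cite[Theorem 1.1]{CW}, which we now state. With $\qbin nm$ the Gaussian binomial coefficient, put
\[
R_\delta(\lambda,\mu):=\sum_{n,m\ge0}\frac{q^{n^2-nm+m^2+\lambda n+\mu m}}{(q;q)_n}\qbin{2n+\delta}{m}.
\]

\begin{corollary}[The $A_2$ Rogers--Ramanujan identities \cite{ASW,CW}]\label{cor:CW}
One has
\[
R_1(0,1)=\chi_1,\qquad R_0(0,0)=\chi_2,\qquad R_0(1,1)=\chi_3,\qquad R_0(0,1)=R_1(1,0)=\chi_4.
\]
\end{corollary}

We have not obtained the applications to mock theta functions that \cite[Question 1]{P} mentions as a further possibility. We leave this open, along with the higher $\mathrm W_3$ moduli.

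\begin{question}
Do truncations of $\vect{qx^2-x}{m}_k$ specialize to mock theta functions when $k\ge2$? Is there a version of Theorem \ref{thm:A2} for $M(3,c)_3$ with $c>7$?
\end{question}

\section{Overview and Notation}

\subsection{Methods}
We first work in the larger one-variable space $\psi\cdot\mT_\C(\alpha x^{k+2})$, with $\alpha$ as a free parameter. Its canonical basis consists of twisted theta series, extending \cite[Proposition 3.17]{P}. The determinant of this basis in $k+2$ variables is an infinite product; we find its constant by $q$-shifting the parameters, as in \cite[\S5.2]{P}. Taking Fourier coefficients in $k$ of the variables leaves a $2\times2$ minor. The constant term in $\alpha$ of that minor is a single bilateral series, which collapses to a multiple of $\vartheta_j$ for our choices of $A$ and $B$.

Exchanging a $k$-fold integral for a series of complementary rank is modelled on the boundary dualities proposed by Dimofte, Gaiotto and Paquette \cite{DGP}. Related type $A$ integrals are studied in \cite{OS,WY}.

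Proposition \ref{prop:AG} and Theorem \ref{thm:A2} rest on $q$-difference equations that come from the antisymmetry and quasiperiodicity of a product. The deformation \eqref{eq:Nw} is in the spirit of the integral proof of the Rogers--Ramanujan identities by Garrett, Ismail and Stanton \cite{GIS}.

\subsection{Layout of paper}
Section \ref{sec:structure} treats the one-variable spaces, including Proposition \ref{prop:nogo}. Section \ref{sec:prop} proves Theorem \ref{thm:main} and Corollary \ref{cor:values}. Section \ref{sec:RR} contains the results on Rogers--Ramanujan type sums; of these, only Proposition \ref{prop:AG} depends on Section \ref{sec:prop}.

\subsection{Notation}
We freely use the relations $\la x\ra=-x\la qx\ra=-x\la1/x\ra$ and the triple product identity $(q;q)\la x\ra=\vect{-x}{0}$. Set
\[
K(x,y):=-x^{-1}\la xy\ra\la x/y\ra,\qquad\quad \Delta(x_1,\dots,x_d):=\prod_{i<j}x_i\la x_j/x_i\ra.
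\]
Both are antisymmetric, and $K(\cdot,y)\in\mT_\C(qx^2)$. We need Macdonald's identity of type $A$, in the determinantal form of Rosengren and Schlosser \cite[Proposition 6.1]{RS}:
\begin{equation}\label{eq:MacA}
\det\Big(\vect{\alpha x^d}{d-j}(x_i)\Big)_{1\le i,j\le d}=(q;q)^d\,\big\la(-1)^d\alpha x_1\cdots x_d\big\ra\,\Delta(x_1,\dots,x_d).
\end{equation}

In \S\S\ref{sub:canon}--\ref{sub:master}, $A$ and $B$ may be \emph{any} lists of $p$ and $s$ nonzero complex numbers such that $|ab|<1$ for all $a\in A$, $b\in B$. We keep the definitions of $\psi$, $f$, $\mT^k(f)$ and $\hat F(m)$, and put
\[
g(x):=\prod_{a\in A}(1-a/x),\qquad h(x):=\prod_{b\in B}(1-bx),\qquad C:=\prod_{a\in A,\,b\in B}(ab;q).
\]
Thus $\psi(x)/\psi(qx)=g(qx)/h(x)$. Fourier coefficients are taken in the annulus $r_0<|x|<r_1$, where $r_0:=\max|a|$ and $r_1:=\min|b|^{-1}$ (read as $0$ and $\infty$ for empty lists).

\section{Structure of the one-variable spaces}\label{sec:structure}

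\subsection{The obstruction}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
The Fourier coefficients of different $\vartheta_j$ are supported on disjoint sets of residue classes modulo $c$. So the $\vartheta_j$ are linearly independent, and we would need $d=k+1\ge3$. Since $\beta^2=q^{c-p}$, each $\vartheta_j$ satisfies $\vartheta_j(x)=-\kappa x^p\vartheta_j(1/x)$. Hence the ratio of any two nonzero elements of $\mT_\C(\alpha x^d)$ would be invariant under $x\mapsto1/x$.

Now $\mT_\C(\alpha x^d)$ contains $\prod_{i=1}^d\la x/u_i\ra$ whenever $u_1\cdots u_d=(-1)^d/\alpha$. Fix $u$ with $u^2\notin q^\Z$. As $d\ge3$, we may take $u_1=u$ and keep every $u_i$ outside $u^{-1}q^\Z$. We may also choose a second such product that vanishes at neither $u$ nor $1/u$. The ratio of the two vanishes at $u$ but not at $1/u$, a contradiction.
\end{proof}

\subsection{Canonical basis vectors}\label{sub:canon}
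Fix $\alpha\ne0$ and $d>\max(p,s)$. For $0\le j<d$, let $g_j$ be the part of $g$ with exponents $\ge-j$, and let $h_j$ be the part of $h$ with exponents $<d-j$. Define
\[
\sigma_j^-:=x^j\Big(\frac{g_j}g-1\Big),\qquad \sigma_j^+:=x^j\Big(\frac{h_j}h-1\Big),\qquad \sigma_j:=x^j+\sigma_j^-+\sigma_j^+,\qquad \omega_j:=\frac{\sigma_j}\psi.
\]

\begin{lemma}[Formulae for canonical vectors]\label{lem:canon}
The series
\[
\Theta_j(x):=\sum_{n\in\Z}\alpha^nq^{d\binom n2}x^{dn}\,\omega_j(q^nx)
\]
lies in $\mT_\C(\alpha x^d)$. For $0\le i,j<d$, the coefficient of $x^i$ in $\psi\Theta_j$ is $1$ if $i=j$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Since $gh$ divides $1/\psi$, the function $\omega_j$ is holomorphic on $\C^\times$. On compact sets we have $\omega_j(q^nx)\ll e^{O(|n|)}|q|^{-\max(p,s)n^2/2}$. So the series converges locally uniformly in $x$ and $\alpha$, and shifting $n$ gives the quasiperiodicity. Moreover, $\psi\Theta_j=\sum_{n\in\Z}T^n\sigma_j$, where
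\[
TF(x):=\alpha x^d\frac{g(qx)}{h(x)}F(qx),\qquad\quad T^{-1}F(x)=\frac{q^d}{\alpha x^d}\frac{h(x/q)}{g(x)}F(x/q).
\]
Let $\mathcal R^+$ consist of the rational functions with no poles in $|x|<r_1$ that vanish to order at least $d$ at $0$. Let $\mathcal R^-$ consist of those with no poles in $|x|>r_0$ that vanish at $\infty$. In our annulus, functions of either class have zero coefficients at $x^0,\dots,x^{d-1}$. Also, $T$ preserves $\mathcal R^+$, $T^{-1}$ preserves $\mathcal R^-$, and $\sigma_j^\pm\in\mathcal R^\pm$. Finally,
\[
T(x^j+\sigma_j^-)=\frac{\alpha x^d(qx)^jg_j(qx)}{h(x)}\in\mathcal R^+,\qquad
T^{-1}(x^j+\sigma_j^+)=\frac{(x/q)^{j-d}h_j(x/q)}{\alpha g(x)}\in\mathcal R^-.
\]
Hence $T^{\pm n}\sigma_j\in\mathcal R^\pm$ for $n\ge1$, and only the term $x^j$ of $\sigma_j$ contributes.
\end{proof}

\subsection{The change-of-basis determinant}

\begin{lemma}[Determinant of the canonical basis]\label{lem:det}
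One has
\begin{equation}\label{eq:det}
\det\big(\Theta_{d-j}(x_i)\big)_{1\le i,j\le d}=C\,(q;q)^d\,\big\la(-1)^d\alpha x_1\cdots x_d\big\ra\,\Delta(x_1,\dots,x_d).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\Z$, let $U_i=(U_{ij})_{0\le j<d}$ be the row of coefficients of $x^i$ in the functions $\psi\cdot\vect{\alpha x^d}{j}$. Lemma \ref{lem:canon} gives $\vect{\alpha x^d}{j}=\sum_{i=0}^{d-1}U_{ij}\Theta_i$. By \eqref{eq:MacA}, it suffices to show that $D:=\det(U_0,\dots,U_{d-1})$ equals $1/C$.

Write $g=\sum_lg^{(l)}x^{-l}$ and $h=\sum_lh^{(l)}x^l$. Each $F=\psi\cdot\vect{\alpha x^d}{j}$ satisfies
\begin{equation}\label{eq:fe}
h(x)F(x)=\alpha x^d\,(gF)(qx),
\end{equation}
and $gF$ is holomorphic for $|q|r_0<|x|<r_1$. The coefficients of $x^d$ therefore give
\[
\sum_lh^{(l)}U_{d-l}-\alpha\sum_lg^{(l)}U_l=0,
\]
in which $U_d$ has coefficient $1$. Replacing one $a\in A$ by $qa$ multiplies $\psi$ by $1-a/x$, so it replaces each $U_i$ by $U_i-aU_{i+1}$. In general, if $U_d=\sum_{0\le i<d}\lambda_iU_i$, this operation multiplies $D$ by $1-\sum_i\lambda_ia^{d-i}$, by the formula for the characteristic polynomial of a companion matrix. Here the factor is
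\[
h(a)-\alpha a^dg(a)=\prod_{b\in B}(1-ab).
\]
Iterating and passing to the limit, we see that deleting $a$ from $A$ multiplies $D$ by $\prod_b(ab;q)$.

It remains to show that $D=1$ when $A$ is empty. The coefficients of $x^{d-1}$ in \eqref{eq:fe} then give $U_{-1}=q\alpha^{-1}\sum_lh^{(l)}U_{d-1-l}$. Replacing one $b\in B$ by $qb$ replaces $U_i$ by $U_i-bU_{i-1}$. As before, this multiplies $D$ by $1-q\alpha^{-1}b^dh(1/b)=1$. So we may delete every $b$, after which $\psi=1$ and $D=1$.
\end{proof}

\section{Proportionality of bases in several variables}\label{sec:prop}

\subsection{Fourier coefficients for arbitrary parameters}\label{sub:master}
From now on $d=k+2$. For $y\in\C^\times$, consider the infinite product
\[
\Phi_y:=\prod_{i=1}^k\psi(x_i)K(x_i,y)\ \in\ \mT^k(f).
\]

\begin{proposition}[Coefficients as bilateral series]\label{prop:master}
Suppose $p,s\le k+1$. Let $0\le m\le k$, $j=k+1-m$, and $\Omega_j(y):=\omega_j(y)\omega_0(1/y)-\omega_0(y)\omega_j(1/y)$. Then
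\begin{equation}\label{eq:master}
-C\,(q;q)^2\,y^{-1}\la y^2\ra\,\hat{\Phi_y}(m)=(-1)^m\sum_{n\in\Z}q^{dn^2}y^{2dn}\,\Omega_j(q^ny).
\end{equation}
\end{proposition}

\begin{proof}
Put $x_{k+1}=y$ and $x_{k+2}=1/y$ in \eqref{eq:det}, and multiply by $\psi(x_1)\cdots\psi(x_k)$. Extract the coefficient of the monomial in $x_1,\dots,x_k$ whose exponents are $k+1,k,\dots,1$ with $j$ omitted. This monomial is
\[
(x_1^{k-1}x_2^{k-2}\cdots x_k^0)\cdot(x_1\cdots x_k)\cdot(x_1\cdots x_m).
\]
Then take the constant term in $\alpha$.

On the left, Lemma \ref{lem:canon} turns the first $k$ rows into unit vectors, which leaves
\[
(-1)^{j-1}\big(\Theta_j(y)\Theta_0(1/y)-\Theta_0(y)\Theta_j(1/y)\big).
\]
Since $\binom n2+\binom{-n}2=n^2$, its constant term in $\alpha$ is $(-1)^{k-m}$ times the series in \eqref{eq:master}.

On the right, the constant term of $(q;q)\la(-1)^d\alpha x_1\cdots x_k\ra$ is $1$, and
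\[
\Delta(x_1,\dots,x_k,y,1/y)=-y^{-1}\la y^2\ra\,\Delta(x_1,\dots,x_k)\prod_{i=1}^k\big({-x_i}K(x_i,y)\big).
\]
So the right-hand side becomes $(-1)^k$ times the left-hand side of \eqref{eq:master}.
\end{proof}

\subsection{Specializing at half-periods}
We return to $A\subset\{\pm1\}$ and $B\subset\{\pm q^{1/2}\}$, for which $p,s\le2\le k+1$.

\begin{proposition}[Theta functions as Fourier coefficients]\label{prop:dual}
The canonical basis of $\mT^k(f)$ exists, and
\begin{equation}\label{eq:dual}
C\,(q;q)^2P(y)\,\Phi_y=\sum_{m=0}^k(-1)^m\vartheta_{k+1-m}(y)\,\vect fm_k.
\end{equation}
\end{proposition}

\begin{proof}
The singularities of $P$ are removable, so by continuity we may assume $y^2\notin q^\Z$. Write $\Pi(y):=\prod_{e\in A\cup B}\la ey\ra$. From $a^2=1$ and $b^2=q$ we get
\[
\frac1{\psi(y)\psi(1/y)}=g(y)\Pi(y),\qquad\quad g(1/y)=\kappa y^pg(y).
\]
Since $\sigma_0=1/g$, it follows that $\Omega_j(y)=\kappa y^{-p}\Pi(y)\big(\sigma_j(y)-\kappa y^p\sigma_j(1/y)\big)$. Also $\Pi(qy)=\Pi(y)/\prod_e(-ey)$. Hence the series in \eqref{eq:master} equals $\kappa y^{-p}\Pi(y)\,\mathcal L\sigma_j$, where
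\[
\mathcal L\phi:=\mathcal A\big[\phi(y)-\kappa y^p\phi(1/y)\big],\qquad\quad
\mathcal A[\phi]:=\sum_{n\in\Z}\beta^nq^{c\binom n2}y^{cn}\phi(q^ny).
\]
We claim that $\mathcal L\sigma_j=\vartheta_j(y)$. The term $\mathcal Ly^j$ is the right-hand side of \eqref{eq:theta} with both terms present. The condition $2j\equiv p\pmod c$ holds only if $(p,j)=(2,1)$ or $(s,j)=(2,d-1)$. We now compute the corrections $\mathcal L\sigma_j^\pm$.

The function $\sigma_j^-$ vanishes unless $(p,j)=(2,1)$. In that case $\kappa=-1$ and $\sigma_1^-=y/(y^2-1)$, so $\sigma_1^-(y)+y^2\sigma_1^-(1/y)=-y$. Thus $\mathcal L\sigma_1^-=-\mathcal A[y]$, while $\mathcal Ly=2\mathcal A[y]$.

The function $\sigma_j^+$ vanishes if $s=0$. Otherwise pick $b\in B$ and use the variable $u=by$, in which $y\mapsto1/(qy)$ becomes $u\mapsto1/u$. Applying $\mathcal A[\phi(y)]=\mathcal A[\beta y^c\phi(qy)]$ to the second term of $\mathcal L$, we obtain
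\[
\mathcal L\phi=\mathcal A\big[\phi(u)+u^{2d-s}\phi(1/u)\big],
\]
where $\phi$ is now viewed as a function of $u$. There are two cases with $\sigma_j^+\ne0$.
\begin{itemize}
\item If $j=d-s$, then $b^j\sigma_j^+=u^d/(1-u^s)$. The bracket vanishes, so $\mathcal L\sigma_j^+=0$.
\item If $(s,j)=(2,d-1)$, then $b^j\sigma_j^+=u^{d+1}/(1-u^2)$, for which the bracket is $-u^{d-1}$. Thus $\mathcal L\sigma_j^+=-\mathcal A[y^j]$, while $\mathcal Ly^j=2\mathcal A[y^j]$.
\end{itemize}
This proves the claim, and \eqref{eq:master} becomes
\[
C\,(q;q)^2P(y)\,\hat{\Phi_y}(m)=(-1)^m\vartheta_{k+1-m}(y).
\]
The $\vartheta_j$ are linearly independent, so the vectors $(\hat{\Phi_y}(m))_m$ span $\C^{k+1}$ as $y$ varies. Hence $F\mapsto(\hat F(m))_m$ is an isomorphism from $\mT^k(f)$ to $\C^{k+1}$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The remaining classical Macdonald identities can be written as
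\begin{equation}\label{eq:MacBC}
\det\big(\vartheta_{k+1-m}(x_i)\big)_{0\le i,m\le k}=\nu\,C\,(q;q)^{k+1}\prod_{i=0}^kP(x_i)\prod_{0\le i<j\le k}K(x_j,x_i).
\end{equation}
Indeed, up to a signed monomial factor, \cite[Proposition 6.1]{RS} gives the following six cases, for root systems of rank $k+1$. (The factors $2$ and $4$ there are absorbed by our convention in \eqref{eq:theta}.)
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
Type&$\mathrm C$&$\mathrm{BC}$&$\mathrm B^\vee$&$\mathrm C^\vee$&$\mathrm B$&$\mathrm D$\\\hline
$A\cup B$&$\varnothing$&$\{-1\}$&$\{\pm q^{1/2}\}$&$\{-1,-q^{1/2}\}$&$\{-1,\pm q^{1/2}\}$&$\{\pm1,\pm q^{1/2}\}$\\
$\nu C$&$1$&$1$&$(-q;q)$&$(q^{1/2};q)$&$1$&$1$
\end{tabular}
\end{center}
The other ten cases follow, again up to a signed monomial, from the substitutions $x_i\mapsto-x_i$, $q^{1/2}\mapsto-q^{1/2}$ and $x_i\mapsto q^{1/2}x_i$. To see that the monomial is $1$, let $q\to0$ and write $X_i=x_i+1/x_i$. Then $\vartheta_j(x_i)/P(x_i)$ tends to a monic polynomial of degree $j-1$ in $X_i$, and $K(x_j,x_i)\to X_i-X_j$. So \eqref{eq:MacBC} reduces to the Vandermonde determinant.

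Let $\Lambda$ be the right-hand side of \eqref{eq:main}, and note that $K(x_j,x_i)=x_i^{-1}\la x_ix_j\ra\la x_i/x_j\ra$. Setting $x_0=y$ in \eqref{eq:MacBC} and expanding along the first row gives
\[
\sum_{m=0}^k(-1)^m\vartheta_{k+1-m}(y)\,M_m=\Lambda\cdot C\,(q;q)^2P(y)\,\Phi_y.
\]
Comparing with \eqref{eq:dual} and using the independence of the $\vartheta_j(y)$, we get $M_m=\Lambda\vect fm_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
Here $C=(q;q^2)$, and at $(x_1,x_2,x_3)=(1,q^{1/2},-q^{1/2})$ we have
\[
P(y)\prod_{i=1}^3K(x_i,y)=-\frac{\la y\ra\la y^2\ra\la qy^2;q^2\ra}{qy}
=\frac{\chi_1\vartheta_1(y)-\chi_2\vartheta_2(y)-q\chi_3\vartheta_3(y)+2q\chi_4\vartheta_4(y)}{q\,(q;q)},
\]
by \eqref{eq:nonuple}. Divide \eqref{eq:dual} by $\prod_i\psi(x_i)$, evaluate at this point, and compare coefficients of $\vartheta_j(y)$.
\end{proof}

\section{Rogers--Ramanujan type identities}\label{sec:RR}

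With $J_0:=0$, the sums \eqref{eq:J} satisfy the classical Rogers--Selberg equations \cite[\S\S7.2--7.3]{A}
\begin{equation}\label{eq:selberg}
J_i(t)-J_{i-1}(t)=(qt)^{i-1}J_{k+2-i}(qt),\qquad 1\le i\le k+1.
\end{equation}
By induction on the power of $t$, they are the only power series solution with $J_1(0)=1$.

\subsection{The Andrews--Gordon sums}

\begin{proof}[Proof of Proposition \ref{prop:AG}]
Take $A=\{1\}$ and $B=\varnothing$. Then $\psi(x)K(x,1)=\la x\ra(qx;q)$, so $F=(q;q)\Phi_1$. We have $P(1)=2$, and the triple product identity gives $\vartheta_{k+1-m}(1)=2(q^c;q^c)\la q^{m+1};q^c\ra$. So the second equality is \eqref{eq:dual} at $y=1$.

For the first equality, consider the antisymmetric function
\[
E_t:=(q;q)^k\,\Delta(x_1,\dots,x_k)\prod_{i=1}^k\la x_i\ra(qtx_i;q).
\]
It satisfies
\begin{align}
(1-qtx_1)\,E_t(qx_1,x_2,\dots,x_k)&=(-1)^kx_1^{-k}x_2\cdots x_k\,E_t(x_1,\dots,x_k),\label{eq:E1}\\
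E_t(qx_1,\dots,qx_k)&=(-1)^kq^{\binom k2}(x_1\cdots x_k)^{-1}E_{qt}(x_1,\dots,x_k).\label{eq:E2}
\end{align}
For $k\ge i>j\ge-1$, let $\gamma_{i,j}(t)$ be the coefficient in $E_t$ of the monomial whose exponents list $\{-1,\dots,k\}\setminus\{i,j\}$ in decreasing order. Put $u_m:=\gamma_{k-m,-1}$ for $0\le m\le k$, and $u_{-1}:=0$. Then $\hat F(m)=u_m(1)$.

Let $i<k$. In \eqref{eq:E1}, take the monomial in which $x_1$ has exponent $0$ and the other exponents list $\{0,\dots,k\}\setminus\{i+1,j+1\}$ in decreasing order. By antisymmetry, its coefficients give
\[
\gamma_{i,j}=t\gamma_{i+1,j+1}\quad(j\ge0),\qquad\quad \gamma_{i,-1}+\gamma_{i+1,-1}=t\gamma_{i+1,0}.
\]
Hence $u_m+u_{m-1}=t^m\gamma_{k,m-1}$ for $0\le m\le k$. Next, \eqref{eq:E2} gives $\gamma_{k,m-1}(t)=(-1)^kq^mu_{k-m}(qt)$. So the power series $(-1)^{i-1}u_{i-1}(t)$ solve \eqref{eq:selberg}.

Finally, take the constant term in $\alpha$ of \eqref{eq:MacA} with $k+1$ variables. It shows that the homogeneous function $(q;q)^k\Delta(x_0,\dots,x_k)$ has coefficient $1$ at $x_0^kx_1^{k-1}\cdots x_k^0$. At $x_0=1$ this function is $E_0$, so $u_0(0)=1$. By uniqueness, $u_m=(-1)^mJ_{m+1}$.
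\end{proof}

\subsection{The deformed nonuple product}
For a function $G$ of $t$, we write $G^*(t):=G(qt)$.

\begin{proof}[Proof of Theorem \ref{thm:A2}]
Consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
X&=Y^*+qt(1+qt)W^*,&\qquad\qquad Y&=X+qtX^*+q^3t^3Z^*,\\
Z&=Y^*-q^2tZ^*,&W&=Y^*+qtX^*.
\end{aligned}
\end{equation}
It has at most one power series solution with $X(0)=1$. Indeed, all four constant terms agree. For $n\ge1$, the first two equations express $(1-q^n)$ times the coefficient of $t^n$ in $Y$ through lower coefficients, and the coefficients of $t^n$ in $X,Z,W$ follow. We show that both the sums and the product give a solution.

\emph{The sums.} Shifting $n$, and using \eqref{eq:selberg} with $k=3$, we get (with $S_{0,a}:=0$)
\begin{align}
S_{i,a}-S_{i,a+1}&=q^{a+1}t\,S_{i,a+1}^*,\label{eq:R1}\\
S_{i,a}-S_{i-1,a}&=(qt)^{i-1}S_{5-i,\,a+i-2}^*.\label{eq:R2}
\end{align}
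Let $(X,Y,Z,W,V):=(S_{3,1},S_{4,0},S_{1,2},S_{2,1},S_{2,2})$, so that $X(0)=1$. By \eqref{eq:R2} at $(i,a)=(1,1)$, we have $Y^*=S_{1,1}$. The equation for $Z$ is then \eqref{eq:R1} at $(1,1)$, and the equation for $W$ is \eqref{eq:R2} at $(2,1)$. The equation for $Y$ is the sum of \eqref{eq:R2} at $(4,0)$ and \eqref{eq:R1} at $(3,0)$. Finally, \eqref{eq:R2} at $(3,1)$ and \eqref{eq:R1} at $(2,1)$ read
\begin{equation}\label{eq:V}
X-W=q^2t^2V^*,\qquad\quad W-V=q^2tV^*.
\end{equation}
Hence $X+tV=(1+t)W$, and
\[
X-Y^*=(X-W)+(W-Y^*)=qt\,(X+tV)^*=qt(1+qt)W^*.
\]

\emph{The product.} Let $\pi(u):=(qu;q)(qu^2;q^2)$ and expand
\[
\Xi(u,v):=(q;q)\,u\la v/u\ra\,\pi(u)\pi(v)=\sum_{i,j\in\Z}\xi_{i,j}u^iv^j.
\]
Then $\xi_{i,j}=-\xi_{j,i}$, $\xi_{1,0}=1$, and $\xi_{i,j}=0$ for $i+j\le0$. Put $G_m(t):=\sum_n\xi_{n+m+1,n}t^n$. Each $G_m$ has finitely many negative powers, $G_0$ and $G_1$ have none, and $G_0(0)=1$. Antisymmetry gives
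\begin{equation}\label{eq:anti}
G_{-1}=0,\qquad\quad G_{-m-2}=-t^{m+1}G_m.
\end{equation}
We may assume $w\ne0$. The product \eqref{eq:Nw} then equals
\[
\frac xw(1-wx)\,\Xi(w/x,wx)=\sum_{m\in\Z}(w/x)^m\,(G_m-tG_{m+1}).
\]
So its four coefficients in question are $-wX$, $Y$, $qw^3Z$ and $-q(1+t)W$, if we now define
\[
X:=G_0,\qquad Y:=G_0-tG_1,\qquad Z:=\frac{G_1-tG_2}{qt},\qquad W:=-\frac{tG_2-t^2G_3}{q(1+t)}.
\]

Write $\rho(u):=(1-qu)(1-qu^2)=\sum_l\rho_lu^l$. Then $\rho(u)\,\Xi(qu,v)=-(v/u)\,\Xi(u,v)$. Comparing coefficients of $u^{j+m-1}v^j$, multiplying by $t^j$ and summing over $j$, we find
\[
tG_m=-\sum_{l=0}^3\rho_l\,q^{m-1-l}\,G^*_{m-2-l}.
\]
By \eqref{eq:anti}, the cases $m=0,1,2,3$ are
\begin{align*}
G_0&=G_0^*-qtG_1^*-qt^2G_2^*+q^2t^3G_3^*,&G_1&=-qG_0^*-qtG_1^*+q^2t^2G_2^*,\\
tG_2&=-q(1+t)G_0^*+q^2t^2G_1^*,&tG_3&=q^2(1+t)G_0^*-q^2G_1^*.
\end{align*}
The first is the equation for $X$ in \eqref{eq:system}. The second says $G_1=-qX^*-q^3t^2Z^*$, which is the equation for $Y$. Substituting the second and third into the definition of $Z$ gives the equation for $Z$. Substituting the third and fourth into the definition of $W$ gives the equation for $W$. The equations for $Z$ and $W$ also show that these two series have no negative powers of $t$. By uniqueness, the two solutions coincide.
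\end{proof}

\subsection{The $A_2$ Rogers--Ramanujan identities}

\begin{proof}[Proof of Corollary \ref{cor:CW}]
We keep the sums $X,Y,Z,W,V$ from the previous proof, and evaluate everything at $t=1$. Compare Theorem \ref{thm:A2} at $w=1$ with \eqref{eq:nonuple}, noting that $\vect{q^2x^7}{5}=\vect{q^2x^7}{-2}$. This gives
\[
(X,Y,Z,W)=(\chi_1,\chi_2,\chi_3,\chi_4).
\]
It remains to rearrange the sums. For $\ell\in\Z^4$, let
\[
\Sigma(\ell):=\sum_{n_1,\dots,n_4\ge0}\frac{q^{Q+\ell_1n_1+\dots+\ell_4n_4}}{\prod_i(q;q)_{n_i}},
\]
where $Q:=(n_1+n_2+n_3)^2+(n_2+n_3)^2+n_3^2+n_4^2+(n_1+2n_2+3n_3)n_4$. By definition,
\begin{gather*}
X=\Sigma(0,0,1,1),\qquad Y=\Sigma(0,0,0,0),\qquad Z=\Sigma(1,2,3,2),\qquad W=\Sigma(0,1,2,1),\\
X^*=\Sigma(1,2,4,2),\qquad Z^*=\Sigma(2,4,6,3),\qquad V^*=\Sigma(1,3,5,3).
\end{gather*}
Recall the $q$-Vandermonde identity $\qbin{u+v}m=\sum_{i+j=m}q^{(u-i)j}\qbin ui\qbin vj$. Apply it with $u=v=n$, and then to $\qbin nj$ with $(u,v)=(n-i,i)$. The result is
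\[
\frac1{(q;q)_n}\qbin{2n}m=\sum_{\substack{n_1+n_2+n_3+n_4=n\\ n_2+2n_3+n_4=m}}\frac{q^{(n_1+n_2)(n_2+n_3)+n_1n_3}}{\prod_i(q;q)_{n_i}}.
\]
The exponent on the right equals $Q-(n^2-nm+m^2)$. Therefore
\[
R_0(\lambda,\mu)=\Sigma(\lambda,\ \lambda+\mu,\ \lambda+2\mu,\ \lambda+\mu),
\]
and in particular $R_0(0,0)=Y$, $R_0(1,1)=Z$ and $R_0(0,1)=W$.

The rule $\qbin{2n+1}m=\qbin{2n}m+q^{2n+1-m}\qbin{2n}{m-1}$ and \eqref{eq:V} give
\[
R_1(0,1)=R_0(0,1)+q^2R_0(1,2)=W+q^2V^*=X.
\]
The rule $\qbin{2n+1}m=q^m\qbin{2n}m+\qbin{2n}{m-1}$ gives $R_1(1,0)=Z+q\,\Sigma(0,2,4,2)$. Inserting $1=q^{n_1}+(1-q^{n_1})$ and shifting $n_1$ in the second part, we obtain $\Sigma(0,2,4,2)=X^*+qZ^*$. So by \eqref{eq:system},
\[
R_1(1,0)=Z+q^2Z^*+qX^*=Y^*+qX^*=W.\qedhere
\]
\end{proof}

\end{document}
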